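# Stability of two weight norm inequalities characterizes $A_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero showed that two weight inequalities for individual Riesz transforms survive biLipschitz changes of variable on pairs of $A_\infty$ weights, but not on certain specially constructed doubling pairs. We show that $A_\infty$ is the exact dividing line. If just one of the two measures is in $A_\infty$, the inequality for the vector Riesz transform is stable. Conversely, let $\sigma$ be *any* doubling measure outside $A_\infty$, subject to a natural growth restriction, and let $T$ be *any* smooth homogeneous singular integral. Then there is a doubling weight $\omega$ such that $T$ is bounded on $(\sigma,\omega)$ and becomes unbounded after a generic biLipschitz change of variable near the identity.

## 1. Introduction

### 1.1. Previous stability results

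One weight inequalities behave well under changes of variable. Johnson and Neugebauer [JN] described the homeomorphisms preserving $A_p$. Tolsa [To] proved that $L^2(\mu)$ boundedness of the Cauchy transform is biLipschitz invariant, and Dąbrowski and Tolsa [DT] did the same for the codimension one Riesz transform.

The two weight problem was taken up in [ALSU]. There, Stein elliptic operators are shown to be stable when both measures are in $A_\infty$. Building on Nazarov and Volberg [NV], the authors also construct doubling pairs on which the odd order iterated Riesz transforms are unstable. They ask what happens for even order, and for the vector Riesz transform. The latter operator now has a testing characterization for arbitrary measures [LSVW], but testing conditions do not reveal which measures are stable.

The examples in [ALSU] separate the class $A_\infty$ from the class of doubling measures. Here we decide, for each individual measure, on which side it falls.

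### 1.2. Description of results

A *homogeneous singular integral* is a finite vector $T$ of principal value convolution operators. Its kernel $K\not\equiv0$ is real, smooth away from $0$, homogeneous of degree $-n$, and of mean zero on the sphere. Examples are the Hilbert transform, the vector Riesz transform $\mathbf R$, the Beurling transform, and the singular parts of iterated Riesz transforms.

Fix a radial $\varphi\in C_c^\infty$ equal to $1$ near $0$, and put $K_{\epsilon,R}=(\varphi(\cdot/R)-\varphi(\cdot/\epsilon))K$. For locally finite measures $\sigma,\omega$, let $\mathfrak N_T(\sigma,\omega)$ be the supremum, over truncations and components, of the norm of $f\mapsto K_{\epsilon,R}*(f\sigma)$ from $L^2(\sigma)$ to $L^2(\omega)$.

We consider nonzero measures $\sigma$ such that, for some $\kappa<2n$,
$$\sigma(tQ)\le Ct^\kappa\sigma(Q)\qquad\text{for all cubes }Q\text{ and all }t\ge1.\tag{1.1}$$
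This holds whenever the doubling constant is less than $4^n$. Some such restriction is needed: if $\int(1+|x|)^{-2n}d\sigma=\infty$, then $\mathfrak N_{\mathbf R}(\sigma,\omega)<\infty$ forces $\omega=0$. Remark 14 gives a local statement without (1.1).

**Theorem 1.** *Let $n\ge1$ and let $\sigma$ satisfy (1.1). The following are equivalent.*

1. *$\sigma\in A_\infty$.*
2. *Whenever $\mathfrak N_{\mathbf R}(\sigma,\omega)<\infty$, every Calderón–Zygmund operator is bounded on $(\sigma,\omega)$.*
3. *Whenever $\mathfrak N_{\mathbf R}(\sigma,\omega)<\infty$ and $\Phi$ is biLipschitz, $\mathfrak N_{\mathbf R}(\Phi_*\sigma,\Phi_*\omega)<\infty$.*
4. *Statement 3 holds for doubling weights $\omega$.*

Each direction holds in a stronger form.

**Theorem 2.** *If $\sigma\in A_\infty$, then statements 2 and 3 hold for all locally finite measures $\omega$.*

Let $\mathcal U_\delta$ be the set of maps $\Phi$ with $\Phi(0)=0$ and $\operatorname{Lip}(\Phi-\mathrm{id})<\delta$, with the metric $\operatorname{Lip}(\Phi-\Phi')$.

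**Theorem 3.** *Let $T$ be a homogeneous singular integral, and let $\sigma\notin A_\infty$ satisfy (1.1). There are $\delta_0\in(0,1)$ and a doubling weight $\omega$ such that*
$$\mathfrak N_T(\sigma,\omega)<\infty,\qquad \mathfrak N_T(\Phi_*\sigma,\Phi_*\omega)=\infty$$
*for every $\Phi$ in a dense $G_\delta$ subset of $\mathcal U_{\delta_0}$.*

In particular, both biLipschitz questions of [ALSU] have negative answers, and one of the two doubling measures may be prescribed.

### 1.3. Our methods and their history

In [NV] and [ALSU] both measures are built together, at widely separated frequencies. In [LSU], [RS] and [CS] one measure is placed where a transform of the other is small. In our setting $\sigma$ is given. It may oscillate at every scale and be nearly invariant in directions that change from place to place.

We show that a nearly singular $\sigma$ always has a direction in which the transform of a plane wave can be cancelled on most of the mass of $\sigma$. The cancellation uses bounded functions of small $BMO$ norm, in the spirit of Uchiyama [U]. The direction is a point in the support of a distribution on the sphere. This idea is related to H-measures [Ta] and to the wave cone theorem of De Philippis and Rindler [DR].

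We then repeat the construction through $N$ generations. This produces a squared norm of order $N\log\Gamma$, while a suitable change of variable raises it to order $N\Gamma$. The change of variable uses collapsing maps like those in [ACP]. No $T1$ theorem is needed.

### 1.4. Proof of stability

Suppose $\sigma$ is doubling. Testing on a cube and a translate of it, chosen so that one component of $K$ keeps its sign between them, gives
$$\sigma(Q)\omega(Q)\le C\,\mathfrak N_T(\sigma,\omega)^2|Q|^2.\tag{1.2}$$

*Proof of Theorem 2.* Let $\nu\ge0$ be a compactly supported finite measure, and let $F=(\nu_{ac},\mathbf R\nu)$. We first prove
$$\int(M\nu)^2d\sigma\le C\int|F|^2d\sigma.\tag{1.3}$$
We use the subharmonicity theorem of Stein and Weiss [SW]; see [Le] for a related use.

Suppose $\nu$ has average at least $\lambda$ on $\bar B(x,r)$ and at most $\lambda$ on all larger concentric balls. We claim that $|F|>c\lambda$ on a subset of $B(x,Cr)$ of measure at least $cr^n$.

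Normalize $x=0$ and $r=\lambda=1$. Put $B_k=B(0,2^k)$ and $a=\mathbf R(\mathbf 1_{|y|>2}\nu)(0)$. The weak $(1,1)$ bound and the smoothness of the kernel give
$$|\{y\in B_k:|F(y)-(0,a)|>C(1+k)t\}|\le|B_k|/t,\qquad t\ge1.$$
If $|a|$ is large, the case $k=0$ proves the claim. Otherwise, let $q=1-\frac1{2n}<q'<1$. The average of $|F|^{q'}$ on $B_k$ is then at most $C(1+k)$.

The $q$-th power of the modulus of the Poisson extension of $(\nu,\mathbf R\nu)$ is subharmonic, and its maximal function is in weak $L^1$. Hence
$$c\le\int(1+|y|)^{-n-1}|F(y)|^q\,dy.$$
The part of this integral outside a fixed $B_{k_0}$ is at most $c/2$. Hölder's inequality on $B_{k_0}$ now proves the claim.

Vitali's lemma and $\sigma\in A_\infty$ give $\sigma\{M\nu>\lambda\}\le C\sigma\{|F|>c\lambda\}$, which implies (1.3).

Take $\nu=|g|\omega$. By (1.2), $\omega_{ac}\sigma\le C\mathfrak N_{\mathbf R}^2$ almost everywhere. Duality, Fatou's lemma and (1.3) therefore give
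$$\|M(g\omega)\|_{L^2(\sigma)}\le C\mathfrak N_{\mathbf R}\|g\|_{L^2(\omega)}.\tag{1.4}$$
The Coifman–Fefferman inequality ([CF], [St, Ch. V]) says that $\|S_*f\|_{L^2(\sigma)}\le C\|Mf\|_{L^2(\sigma)}$ for the maximal truncation $S_*$ of any Calderón–Zygmund operator. It extends to measures by mollification. With (1.4) and duality, this proves statement 2. Both (1.4) and the class $A_\infty$ are preserved by biLipschitz pushforward, so statement 3 follows too. ∎

The rest of the paper proves Theorem 3.

- Section 2 collects estimates for step functions.
- Section 3 cancels the transform of a plane wave.
- Section 4 builds one generation of $\omega$.
- Section 5 iterates and estimates the norm.
- Section 6 constructs $\Phi$.

### 1.5. Open problems

1. Our norm estimate is for $p=2$. Does Theorem 3 hold for all $1<p<\infty$?
2. If the doubling constant of $\sigma$ is close to $2^n$, can the same be arranged for $\omega$?

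## 2. Preliminaries: singular cubes, trees and adapted functions

The constants $C,c$ depend only on $n$, $T$ and the constants in (1.1). Replacing $T$ by its adjoint, we shall estimate $T(g\omega)$ in $L^2(\sigma)$. Let $m$ be the symbol of $T$, and put $\mathbf T=(\mathrm{Id},T)$ and $\mathbf m=(1,m)$. The $BMO(\mathbb R^n)$ norm is denoted by $\|\cdot\|_*$.

### 2.1. Notation and singular cubes

Cubes are dyadic unless stated otherwise, and $\langle\mu\rangle_I=\mu(I)/|I|$. Two cubes are *neighbors* if they have equal size and their closures meet. A cube is its own neighbor and its own ancestor.

Let $D(\mu)$ be the supremum of $\mu(I)/\mu(I')$ over neighbors. A bound on $D(\mu)$ is equivalent to doubling. A weight on a cube is *admissible* if it has mean $1$ and its extension by $1$ satisfies $D\le C$.

When we work inside a cube $P$, the *density* of $I\subset P$ is $\langle\sigma\rangle_I/\langle\sigma\rangle_P$, and ancestors are taken in $P$. The density changes by a bounded factor on passing to a parent or a neighbor. Doubling also gives geometric decay of the measure of boundary layers, so
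$$\int_I\log^r\frac{2\ell(I)}{\operatorname{dist}(x,\partial I)}\,d\sigma\le C_r\sigma(I).\tag{2.1}$$

Call $P$ *$\delta$-singular* if some $E\subset P$ has $|E|\le\delta|P|$ and $\sigma(P\setminus E)\le\delta\sigma(P)$. By [CF], a doubling measure outside $A_\infty$ has $\delta$-singular cubes, not necessarily dyadic, for every $\delta>0$. We say *sufficiently singular* when $\delta$ is small in terms of the parameters already chosen.

**Lemma 4.** *Let $P$ be $\delta$-singular with $|P|=\sigma(P)=1$, and let $B>1$.*

- *The subcubes of density $>B$ cover all but $2B\delta$ of the $\sigma$-measure of $P$.*
- *The subcubes of density $<1/B$ cover all but $2B\delta$ of its Lebesgue measure.*
- *In a disjoint family of subcubes with densities in $[1/B,B]$, those which are not $\delta'$-singular have total measure at most $2B\delta/\delta'$, for both measures.*

*Proof.* On the first uncovered set $\sigma\le B\,dx$, and on the second $dx\le B\sigma$. Split each set by $E$. A cube $I$ which is not $\delta'$-singular has $|E\cap I|>\delta'|I|$ or $\sigma(I\setminus E)>\delta'\sigma(I)$. Sum these inequalities. ∎

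### 2.2. Averaging along a tree

A *tree* $\mathcal T$ in $P$ is a nonempty family of subcubes closed under taking ancestors. Let $\mathcal R(\mathcal T)$ consist of the maximal subcubes of $P$ with no neighbor in $\mathcal T$. Up to boundaries, these cubes tile the maximal cubes not in $\mathcal T$. The parent of each of them has a neighbor in $\mathcal T$. Let $E_{\mathcal T}$ replace a function or measure by its mean on each cube of $\mathcal R(\mathcal T)$.

**Lemma 5.** *The cubes $\frac98R$, $R\in\mathcal R(\mathcal T)$, have bounded overlap. Up to constants, $E_{\mathcal T}$ preserves bounds on ratios of averages over neighbors in $P$, admissibility, and the $BMO$ norm of functions supported in $P$.*

*Proof.* Let $J\subset P$ touch $R\in\mathcal R(\mathcal T)$, with $\ell(J)=\ell(R)/2$. The parent of each neighbor of $J$ is a neighbor of $R$. Hence $J$ has no neighbor in $\mathcal T$, and lies in a cube of $\mathcal R(\mathcal T)$. This gives bounded overlap, and shows that touching cubes of $\mathcal R(\mathcal T)$ have comparable size.

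Put $\hat I=R$ if $I\subset R\in\mathcal R(\mathcal T)$, and $\hat I=I$ if there is no such $R$. Then $\langle E_{\mathcal T}f\rangle_I=\langle f\rangle_{\hat I}$. If $I,I'$ are neighbors in $P$, then $\hat I,\hat I'$ touch and have comparable size. If $I$ touches $\partial P$, so does $\hat I$.

These facts give the remaining assertions. For $BMO$, recall that $\|f\|_*$ is comparable to the dyadic $BMO$ norm plus the largest difference of averages over neighbors. ∎

### 2.3. Adapted functions

A bounded function supported in $P$ is *$L$-adapted*, $L\ge1$, if it is constant on each subcube of density $>L$. It is *$L$-simple* if it is also constant on each subcube of density $<1/L$.

**Lemma 6.** *Let $1<r<\infty$.*

(a) *If $b$ is bounded, compactly supported, and constant on each neighbor of $I$, then*
$$\Big(\frac1{\sigma(I)}\int_I|\mathbf Tb-\langle\mathbf Tb\rangle_I|^rd\sigma\Big)^{1/r}\le C_r\min\{\inf_IMb,\ \|b\|_*\}.$$

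(b) *If $b$ is $L$-adapted on $P$, then $\mathbf Tb$ is defined $\sigma$-a.e. on $3P$, and*
$$\int_{3P}|\mathbf Tb|^rd\sigma\le C_rL\langle\sigma\rangle_P\int|b|^rdx.$$

*Proof.* (a) Subtract from $b$ its value on $I$. The part outside $3I$ is estimated by the smoothness of $K$. The part inside $3I$ is a step function, whose transform on $I$ has only the logarithmic singularity controlled by (2.1).

(b) Take the maximal cubes $I\subset3P$ with $\ell(I)\le\ell(P)$ and $\langle\sigma\rangle_I>CL\langle\sigma\rangle_P$. For $C$ large, $b$ is constant on each of their neighbors. By (a),
$$\int_I|\mathbf Tb|^rd\sigma\le C_rL\langle\sigma\rangle_P\int_I\big(|\mathbf Tb|^r+(Mb)^r\big)dx.$$
Off these cubes $\sigma\le CL\langle\sigma\rangle_P\,dx$. Now use the unweighted bounds for $T$ and $M$. ∎

Part (b) also justifies applying $\mathbf T$ term by term to the series below.

Put $\tau_I(x)=(1+|x-c_I|/\ell(I))^{-n-1}$ and $\mathrm P(I,\mu)=|I|^{-1}\int\tau_I\,d\mu$.

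**Lemma 7.** *Let $\mathcal S$ be a disjoint family of cubes and $\pi=\sup_{S\in\mathcal S}\mathrm P(S,\mu)$. Then*
$$\int\Big(\sum a_S\tau_S\Big)^2d\mu\le C\pi\sum a_S^2|S|.\tag{2.2}$$
*If the cubes $\frac98S$ have bounded overlap, and $b_S$ is supported in $S$ with mean zero, then*
$$\int\Big|\mathbf T\sum b_S\Big|^2d\mu\le C\sum\int_{3S}|\mathbf Tb_S|^2d\mu+C\pi\sum\langle|b_S|\rangle_S^2|S|.\tag{2.3}$$

*Proof.* The map $f\mapsto\sum\mathrm P(S,|f|\mu)\mathbf 1_S$ has norm at most $\pi$ on $L^\infty$. It is dominated by $CM(f\mu)$, so it maps $L^1(\mu)$ to $L^{1,\infty}(dx)$. Interpolation and duality give (2.2). For (2.3), use $|\mathbf Tb_S|\le C\langle|b_S|\rangle_S\tau_S$ off $\frac98S$. ∎

We apply this with $\mu=\mathbf 1_{3P}\sigma$. Summing over annuli gives:

> (2.4) If all ancestors of $S\subset P$ have density at most $L$, then $\mathrm P(S,\mu)\le CL\langle\sigma\rangle_P$. For fixed $L$, the ratio $\mathrm P(S,\mu)/\langle\sigma\rangle_P$ tends to $0$ with the density of $S$.

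## 3. Cancelling the transform of a plane wave

### 3.1. A direction on every singular cube

**Lemma 8.** *For every $\varepsilon>0$ there are a finite set $\Xi\subset S^{n-1}$ and $A\ge1$ with the following property. For every $\beta>0$ there is $L$ such that each sufficiently singular cube $P$ has a "color" $\xi\in\Xi$ and a real-linear family of real $L$-adapted functions $h_{P,z}$, $z\in\mathbb C$. For $|z|\le1$, the function $h=h_{P,z}$ satisfies*
$$\int h=0,\qquad|h|\le A,\qquad\|h\|_*\le\beta,\qquad|Th|\le\beta\tau_P\ \text{ off }P,$$
$$\Big|\frac1{\sigma(P)}\int_P\mathbf Th\,d\sigma-\operatorname{Re}(z\mathbf m(\xi))\Big|\le\varepsilon,\qquad\frac1{\sigma(P)}\int_P|\mathbf Th|^2d\sigma\le A^2.$$

*Proof.* Normalize $P=[0,1)^n$ and $\sigma(P)=1$. Let $P'=[\frac12,\frac58)^n$ and $\gamma=1/\log L$, and define
$$f=\min\big\{1,\ \gamma\log^+\big(M(\mathbf 1_{P'}\sigma)/C_1\big)\big\},$$
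with $C_1$ so large that $f$ is supported in $2P'$. Coifman and Rochberg [CR] proved that $\|\log M\mu\|_*\le C$. Hence $\|f\|_*+\|f\|_2\le C\gamma$.

Let $\mathcal H$ be the maximal cubes of density $>C_2L$, with $C_2$ a large constant. Let $\sigma_L\le CL$ be the weight on $P$ obtained by averaging $\sigma$ on these cubes.

For $a\in C^\infty(S^{n-1})$, let $T_a$ be the multiplier operator with symbol $a(\xi/|\xi|)$. Let $\|a\|$ be a $C^k$ norm controlling $T_a$ on $BMO$. The John–Nirenberg inequality gives
$$|\{x\in P:|T_af|>t\|a\|\}|\le CL^{-ct}.$$
Since $\sigma_L$ has mass $1$ and is bounded by $CL$, we get $\|T_af\|_{L^2(\sigma_L)}\le C\|a\|$. Thus
$$\mathcal L(a)=\int_PT_af\,\sigma_L\,dx$$
is a distribution on the sphere with $|\mathcal L(a)|\le C\|a\|$. It is real on *real symbols*, meaning those with $a(-\xi)=\overline{a(\xi)}$. Also $f=1$ on the cubes of $\mathcal H$ inside $P'$, so $\mathcal L(1)\ge c$ by Lemma 4.

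The distributions with these three properties form a weak-$*$ compact set. Take $\mathcal L_0$ in this set and $\xi\in\operatorname{supp}\mathcal L_0$. Consider the real vector space
$$\{\mathcal L_0(\mathbf ma):a\text{ a real symbol}\}.$$
If a real vector $\mathbf y$ annihilates it, then $(\mathbf y\cdot\mathbf m)\mathcal L_0=0$, and so $\mathbf y\cdot\mathbf m(\xi)=0$. The space therefore contains $\operatorname{Re}\mathbf m(\xi)$ and $\operatorname{Re}(i\mathbf m(\xi))$.

By compactness, there is a finite list of triples $(\xi,a_1,a_2)$, depending only on $\varepsilon$, with this property: for every such $\mathcal L$, one triple has $\mathcal L(\mathbf ma_1)$ and $\mathcal L(\mathbf ma_2)$ within $\varepsilon/4$ of these two vectors. In the rest of this proof, constants may depend on the list.

Let $h^0=T_af$, where $a$ is $a_1$ or $a_2$. Outside $3P'$, the function $h^0$ and its gradient are $O(\gamma(1+|x|)^{-n})$. Choose a smooth $\chi$ equal to $1$ on $3P'$ and supported in $4P'$. We modify $h^0$ in four steps.

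1. Multiply by $\chi$.
2. Truncate at heights $\pm A/4$. For $A$ large, John–Nirenberg shows that this changes the function by at most $C\gamma L^{-1/2}$ in $L^2$.
3. Subtract a multiple of $\chi$, of size $O(\gamma)$, to obtain mean zero.
4. Apply $E_{\mathcal T}$, where $\mathcal T$ consists of the cubes all of whose ancestors have density at most $L$. The cubes of $\mathcal R(\mathcal T)$ have total volume at most $1/L$. So this too changes the function by at most $C\gamma L^{-1/2}$ in $L^2$.

Call the result $h$. The changes in steps 1 and 3 have transforms $O(\gamma)$ on $P$. Since $\sigma_L\le CL$, we obtain
$$\|\mathbf Th-\mathbf Th^0\|_{L^2(\sigma_L)}\le C\gamma.$$
Moreover $\|h\|_*+\|h\|_1\le C\gamma$, and $h$ is supported well inside $P$. This gives the bound off $P$.

For $C_2$ large, $h$ is constant on all neighbors of the cubes in $\mathcal H$. Lemma 6(a) then gives
$$\int_P\mathbf Th\,d\sigma=\mathcal L(\mathbf ma)+O(\gamma),\qquad\int_P|\mathbf Th|^2d\sigma\le C.$$
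Combine the two functions linearly, enlarge $A$ if necessary, and take $L$ large. The functions are $C_2L$-adapted. ∎

### 3.2. The corrected wave

**Proposition 9.** *For every $\Gamma\ge2$ there is $B_\Gamma$ such that each sufficiently singular cube $R$ carries an admissible $B_\Gamma$-simple weight $w$, with $c\le w\le C\Gamma^2$, such that*
$$\int_{3R}|\mathbf T(w-\mathbf 1_R)|^2d\sigma\le C\sigma(R),\tag{3.1}$$
$$\sum_{G\in\mathcal G}\langle w\rangle_G^2\,\sigma(G)\ge\Gamma\sigma(R).\tag{3.2}$$
*Here $\mathcal G$ is a disjoint family of cubes all of whose ancestors have density in $[1/B_\Gamma,B_\Gamma]$.*

It is essential that $C$, $c$ and the admissibility constant do not depend on $\Gamma$.

*Proof.* Normalize $|R|=\sigma(R)=1$.

**Step 1: parameters.** Let
$$p(t)=c_\theta(\theta^2+\sin^2\pi t)^{-1/3},\qquad\theta=(C\Gamma)^{-3},$$
where $c_\theta$ makes the mean equal to $1$. Uniformly in $\theta$, the function $p$ is an $A_1$ weight and $p\ge5c_0$ for an absolute constant $c_0>0$. Also $\|p\|_\infty\le C\Gamma^2$, and $\int_0^1p^2\approx\theta^{-1/3}$ is as large a fixed multiple of $\Gamma$ as we wish.

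Write $p-1=\operatorname{Re}z$, where $z$ is smooth and has only positive frequencies. Put $Z=1+\|z\|_\infty$. Apply Lemma 8 with $\varepsilon=c_0/Z$ to obtain $\Xi$ and $A$. Set
$$\eta=Z^{-2},\qquad q=\lceil A^2Z^4/c_0^2\rceil,\qquad J=\lceil10q\,\#\Xi/\eta\rceil.$$
The parameter $\beta$ will be small in terms of these. After that, $L_1$ will be a large multiple of the $L$ in Lemma 8.

**Step 2: windows.** Let $\mathcal H_0=\{R\}$. For $1\le j\le J$, let $\mathcal H_j$ be the maximal cubes of density $>L_1^j$. Color those cubes of $\mathcal H_j$, $j<J$, to which Lemma 8 applies. By Lemma 4, the points lying in a colored cube at all $J$ stages have $\sigma$-measure at least $9/10$.

Call a colored cube $H$ *good* if the points of $H$ lying in at least $q$ later cubes of the same color have measure at least $(1-\eta)\sigma(H)$. If a colored $H$ is not good, then for a subset of $H$ of measure at least $\eta\sigma(H)$ it is one of the last $q$ cubes of its color. Therefore
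$$\sum_{H\text{ colored, not good}}\sigma(H)\le q\,\#\Xi/\eta\le J/10.$$
It follows that the good cubes cover measure at least $8/10$.

A *window* is a maximal good cube with no ancestor of density $<1/10$. The last requirement discards measure at most $1/10$. So the windows are disjoint and cover measure at least $7/10$.

**Step 3: waves.** Let $W$ be a window of color $\xi$, rescaled to the unit cube. Take a smooth $0\le\chi\le1$, equal to $1$ on $\frac12W$ and supported in $\frac34W$. Put
$$\zeta^0(x)=\chi(x)\,z(\Omega\,\xi\cdot x+t).$$
We have $|\mathbf m(k\Omega\xi+y)-\mathbf m(\xi)|\le C|y|/\Omega$ for $k\ge1$. Expanding $z$ in its Fourier series gives, uniformly as $\Omega\to\infty$,
$$\mathbf T\operatorname{Re}\zeta^0=\operatorname{Re}(\zeta^0\mathbf m(\xi))+o(1).$$

Subtract a multiple of $\chi$, of size $o(1)$, to give $\zeta^0$ mean zero. Then average on a dyadic grid of mesh $\rho$. Call the result $\zeta$, and put $f_W=\operatorname{Re}\zeta$ and $\mathbf v=\operatorname{Re}(\zeta\mathbf m(\xi))$.

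For fixed $\Omega$, averaging changes the transform by $O(\rho\log\frac1\rho)$ in $L^2(\sigma|_W/\sigma(W))$, by (2.1). Also $f_W$ tends weakly to $0$ as $\Omega\to\infty$. Taking $\Omega$ large and then $\rho$ small, we obtain
$$\int_W|\mathbf Tf_W-\mathbf v|^2d\sigma\le\sigma(W),\qquad|Tf_W|\le J^{-1}\tau_W\ \text{ off }W,\tag{3.3}$$
together with $|\zeta|\le Z$ and $4c_0\le1+f_W\le2\|p\|_\infty$.

The weight $1+f_W$ is admissible. Above the scale $1/\Omega$ its averages are comparable to $1$. Below that scale it is, up to a small uniform error, a convex combination of $1$ and a plane wave with profile $p$.

Averaging over the phase $t$, we can choose $t$ so that the grid cubes $G\subset W$ satisfy
$$\sum_G\langle1+f_W\rangle_G^2\,\sigma(G)\ge c\,\sigma(W)\int_0^1p^2\ge2\Gamma\sigma(W).\tag{3.4}$$
The numbers $\Omega$ and $\rho$ do not depend on $\beta$ or $L_1$. We take $L_1$ so large that all later stage cubes in $W$ lie inside grid cubes.

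**Step 4: corrections.** Start with $1+\sum_Wf_W$ and pass through the stages in order. A cube $H\subsetneq W$ with the color of $W$ is *used* if:

- fewer than $q$ of its ancestors have been used; and
- the current function, which is constant on $H$, has value in $[2c_0,3\|p\|_\infty]$ there.

On a used cube add $h_H=-q^{-1}h_{H,\zeta}$, with $\zeta$ evaluated on $H$. Each addition is bounded by $AZ/q\le c_0$. So the final function $w'$ lies between $c_0$ and $4\|p\|_\infty$. It is $L_1^J$-adapted and has mean $1$.

Regard $W$ as a probability space with measure $\sigma/\sigma(W)$. Let $\mathcal F_j$ be generated by the cubes of $\mathcal H_j$ and the Borel sets outside them. Put
$$Y_j=\sum_{H\in\mathcal H_j\text{ used}}\mathbf 1_H\mathbf Th_H,\qquad\bar Y_j=\mathbb E(Y_j\mid\mathcal F_{j+1}).$$
By Lemma 6(a), $\|Y_j-\bar Y_j\|_2\le CZ\beta$. The first components of $Y_j$ and $\bar Y_j$ coincide.

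On a used cube, $\mathbb E(\bar Y_j\mid\mathcal F_j)$ is within $c_0/q$ of $-\mathbf v/q$, and $\mathbb E(|\bar Y_j|^2\mid\mathcal F_j)\le A^2Z^2/q^2$. Let $n_j\le q$ count the used cubes containing a given point, through stage $j$. Then
$$\sum_{i\le j}\bar Y_i=-\frac{n_j}{q}\mathbf v+e_j+M_j,\qquad|e_j|\le c_0,$$
where $M_j$ is a martingale with $\mathbb E|M_j|^2\le A^2Z^2/q$. By Doob's inequality, $\max_j|M_j|\le c_0$ outside an event of probability $Z^{-2}$.

The first component of $\mathbf v$ is $f_W$. So outside this event, the current function stays within $2c_0$ of the segment from $1+f_W$ to $1$. The second condition for use is then always met. Since $W$ is good, exactly $q$ cubes are used, except with probability at most $2Z^{-2}$. As $|\mathbf v|\le CZ$, we conclude that
$$\mathbb E\Big|\mathbf v+\sum_j\bar Y_j\Big|^2\le C.\tag{3.5}$$

**Step 5: properties of $w'$.** By (2.2) and (2.4),
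$$\int_{3R}\Big(\sum_{H\in\mathcal H_j}\tau_H\Big)^2d\sigma\le CL_1^j\sum_{H\in\mathcal H_j}|H|\le C.$$
Hence the transforms of all the $f_W$ and $h_H$, taken outside their own cubes, contribute at most $C(1+JZ\beta)$ in $L^2(\sigma|_{3R})$. With (3.3) and (3.5), this proves (3.1) for $w'$ once $\beta$ is small.

For admissibility, let $I,I'$ be neighbors. Only the used cubes strictly containing one of them affect the two averages, and there are at most $2J$ of these. Each changes the difference of the averages by at most $CZ\beta$.

If $I,I'$ lie in the same grid cube, their averages were initially equal. Otherwise no used cube $H$ contains both. Since $h_H$ vanishes off $H$, it then changes each average separately by at most $CZ\beta$. Because $w'\ge c_0$, admissibility persists for small $\beta$.

The corrections do not change averages on the grid cubes $G$. So (3.4) gives (3.2).

**Step 6: making the weight simple.** Let $\mathcal T$ consist of the cubes all of whose ancestors have density in $[1/B,B]$, and put $w=E_{\mathcal T}w'$. For $B$ large, $\mathcal T$ contains all the cubes $G$. The weight $w$ is $CB$-simple and admissible, and satisfies (3.2) and the pointwise bounds. It remains to estimate the transform of
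$$w'-w=\sum_{S\in\mathcal R(\mathcal T)}b_S.$$

The cubes $S$ of density $>B^{-1/2}$ have total volume at most $B^{-1}+B^{-1/2}$. Their contribution is $L_1^J$-adapted, so by Lemma 6(b) its transform tends to $0$ in $L^2(\sigma|_{3R})$ as $B\to\infty$.

For the remaining $S$, Lemma 6(b) with $r=4$ and Hölder's inequality give
$$\int_{3S}|\mathbf Tb_S|^2d\sigma\le C\Gamma^4(L_1^JB^{-1/2})^{1/2}|S|.$$
If $b_S\ne0$, then no ancestor of $S$ has density $>L_1^J$. By (2.3) and (2.4), this contribution also tends to $0$. Fix $B$ large. ∎

## 4. One generation of the construction

Proposition 9 is useful where the product of the averages of the two measures is about $1$. We now bring a fixed proportion of the mass to such cubes, starting from a cube where the product is $\Theta^{-2}$. We also place that mass on a set which a Lipschitz map can collapse.

**Proposition 10.** *For every $\Gamma\ge2$ there is $\Lambda_0$ with the following property. For every $\eta>0$ and all $\Theta\ge\Theta_0(\Gamma,\eta)$ there is $B$ such that each sufficiently singular cube $P$ carries an admissible $B$-simple weight $v$, with $c\le v\le B$. Normalize $|P|=\sigma(P)=1$ and put $X_I=\Theta^{-2}\langle v\rangle_I\langle\sigma\rangle_I$. Then:*

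(a) *$\int_{3P}|\mathbf Tv|^2d\sigma\le C\Theta^2$. In particular $\int_Pv^2d\sigma\le C\Theta^2$.*

(b) *The weight $v$ is constant on every $I\subset P$ with $X_I>\Lambda_0$. If $\Lambda\ge\Lambda_0$, and a bounded $g$ is constant on every $I\subset P$ with $X_I>\Lambda$, then*
$$\int_{3P}|T(gv)|^2d\sigma\le C\Theta^2\Lambda\log\Gamma\int|g|^2v.$$

(c) *There is a finite disjoint family $\mathcal G$ with $\sum_{G\in\mathcal G}\langle v\rangle_G^2\sigma(G)\ge c\Gamma\Theta^2$. Every ancestor $I$ of a cube in $\mathcal G$ has $X_I\le\Lambda_0$ and density in $[1/B,B]$.*

(d) *There is a $(1+\eta)$-Lipschitz map of $\bar P$ into itself which fixes $\partial P$ pointwise and is constant on each $G\in\mathcal G$.*

*The number $B$ and the required singularity are uniform for $\Theta$ in bounded sets.*

*Proof.* Take $P=[0,1)^n$. Choose $C_0\ge4^n$ so that, for every $s$, cubes of side at least $4^{-s}$ have density in $[C_0^{-s},C_0^s]$. Put $s=\lfloor\frac14\log_{C_0}\Theta\rfloor$ and $a=C_0^{-10}/4$.

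**A cascade.** Let $\psi_1$ be the probability density on $[0,1)$ under which the first $s$ digits in base $4$ are independent with probabilities $(a,\frac12-a,\frac12-a,a)$, and the remaining digits are uniform. Its averages over neighbors are comparable, since the two outer probabilities agree. Put $\psi(x)=\prod_i\psi_1(x_i)$ and
$$E=\{t\in[\tfrac14,\tfrac34):\psi_1(t)\ge s\}.$$
Then $|E|\le1/s$. By the law of large numbers, $\int_E\psi_1\ge1/2$ for large $s$.

On each grid cube $Q$ of side $4^{-s}$, put $\phi=\phi_Q=\psi/\langle\sigma\rangle_Q$. Define
$$\mu=\tfrac12(dx+\phi\,\sigma)\quad\text{on }P.$$
This measure has mass $1$, and its averages over neighbors in $P$ are comparable. On cubes touching $\partial P$ the averages of $\psi$ are bounded. On grid cubes touching $\partial P$ we have $\phi_Q\le C_0^{-8s}\le C\Theta^{-2}$.

**Following $\sigma$.** Let $\mathcal T$ consist of the cubes all of whose ancestors $I$ satisfy
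$$\langle\mu\rangle_I\langle\sigma\rangle_I\le\Theta^2,\qquad\langle\sigma\rangle_I\ge\Theta^{-1}.$$
It contains all grid cubes. Put $\mathcal R=\mathcal R(\mathcal T)$ and $v^0=E_{\mathcal T}\mu$.

Define $L_Q\le2\Theta^2$ by $\frac12(1+\phi_QL_Q)L_Q=\Theta^2$. If $I\subset Q$ is not strictly inside a cube of $\mathcal R$, then
$$c\Theta^{-1}\le\langle\sigma\rangle_I\le CL_Q,\qquad\langle\mu\rangle_I\le C\Theta^2/L_Q.\tag{4.1}$$
In particular, $v^0\le C$ on the grid cubes touching $\partial P$. By Lemma 5, $v^0$ is admissible.

Fix a grid cube $Q\subset E^n$. The cubes leaving $\mathcal T$ through the second condition carry $\sigma$-measure at most $|Q|/\Theta$, a small fraction of $\sigma(Q)$. By Lemma 4, nearly all of $\sigma(Q)$ therefore lies in cubes leaving through the first condition. These have volume at most $\sigma(Q)/L_Q$ in total.

Among the cubes of $\mathcal R$ inside them, those of density $<L_Q/4$ carry at most $\sigma(Q)/4$. So at least half of $\sigma(Q)$ lies in cubes $R\in\mathcal R$ which are sufficiently singular for Proposition 9 and satisfy $\langle\mu\rangle_R\langle\sigma\rangle_R\ge\Theta^2/16$.

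On each such $R$, multiply $v^0$ by the weight of Proposition 9. Call the result $v$. It is admissible and simple, with a constant depending on $\Gamma$ and $\Theta$. Put $\Lambda_0=C\Gamma^2B_\Gamma$ with $C$ large.

**Proof of (c) and (d).** The selected cubes satisfy
$$\sum_R\langle\mu\rangle_R^2\sigma(R)\ge c\Theta^2\sum_{Q\subset E^n}\phi_Q\sigma(Q)=c\Theta^2\int_{E^n}\psi\ge c\Theta^2.$$
Now (3.2) gives (c), after passing to a finite subfamily.

For (d), let $\chi$ be a fixed smooth cutoff with values in $[0,1]$, equal to $1$ on $[\frac14,\frac34]^n$ and supported inside $P$. Consider
$$x\longmapsto x-\chi(x)\big(|E\cap[0,x_1]|,\dots,|E\cap[0,x_n]|\big).$$
Its derivative is $\operatorname{diag}(1-\chi\mathbf 1_E(x_i))+O(1/s)$. It is constant on each grid cube in $E^n$. So it satisfies (d) for large $s$.

**Proof of (a) and (b).** We claim that, for $b=gv$ with $g$ as in (b),
$$\int_{3P}|\mathbf Tb|^2d\sigma\le C\Theta^2\int|g|^2v+C\sum_{R\in\mathcal R}\int_{3R}\big|\mathbf T\big((b-\langle b\rangle_R)\mathbf 1_R\big)\big|^2d\sigma.\tag{4.2}$$

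Split $b$ over the grid cubes $Q$. The transforms of the pieces, taken outside $3Q$, sum to at most $C4^{sn}\int|g|v$ pointwise. This is acceptable because $16^{sn}\le\Theta$.

The cubes $3Q$ have bounded overlap. On $Q$, write
$$b=E_{\mathcal T}b+\sum_R(b-\langle b\rangle_R)\mathbf 1_R.$$
Cauchy–Schwarz and (4.1) give
$$\int_Q(E_{\mathcal T}|b|)^2\le C\Theta^2L_Q^{-1}\int_Q|g|^2v.$$
The function $\mathbf 1_QE_{\mathcal T}b$ is $CL_Q/\langle\sigma\rangle_Q$-adapted on $Q$. Apply Lemma 6(b) to it, and apply (2.3) with $\pi\le CL_Q$ to the sum over $R$. This proves (4.2).

For $g=1$, the last sum in (4.2) is at most $C\sum\langle\mu\rangle_R^2\sigma(R)\le C\Theta^2$, by (3.1) and (4.1). This proves (a).

A cube with $X_I>\Lambda_0$ lies inside some $R\in\mathcal R$ and has density $>B_\Gamma$ relative to $R$. So $v$ is constant on it.

Split $R$ into the $O(\log\Gamma)$ nonempty sets $\{2^i\le v<2^{i+1}\}$. The restriction $b_i$ of $b$ to one of them is $L$-adapted on $R$, with
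$$L=\frac{\Lambda\Theta^2}{2^i\langle\sigma\rangle_R}\ge B_\Gamma.$$
Indeed, $v$ is constant on any cube $I$ of larger relative density. If $I$ meets the set in question, then $X_I>\Lambda$, so $g$ is constant on $I$ as well. Lemma 6(b) gives
$$\int_{3R}|\mathbf Tb_i|^2d\sigma\le C\Lambda\Theta^2\int_{R\cap\{2^i\le v<2^{i+1}\}}|g|^2v.$$
Sum over $i$ by Cauchy–Schwarz. The term $\langle b\rangle_R\mathbf 1_R$ contributes at most $C\Theta^2\int_R|g|^2v$. With (4.2), this proves (b). ∎

## 5. Construction and boundedness of the second weight

### 5.1. The iteration

Fix $\Gamma$. Put $N=\lceil\Lambda_0\rceil$, $\eta=1/(2N)$ and $\lambda_0=\min\{\Theta_0^{-2},N^{-2}\}$. Let $Q_0$ be a sufficiently singular cube. Since (1.1) is invariant under translation and dilation, we may assume $Q_0=[0,1)^n$ and $\sigma(Q_0)=1$.

Partition $\mathbb R^n$ into a family $\mathcal W$ of cubes. Use unit cubes in $[-2,2)^n$, and cubes of side $2^j$ in $[-2^{j+1},2^{j+1})^n\setminus[-2^j,2^j)^n$ for $j\ge1$. Choose $\alpha$ with $\max\{0,\kappa-n\}<\alpha<n$, and put $u_0=\lambda_0\ell(W)^{-\alpha}$ on each $W\in\mathcal W$. Then $D(u_0)\le C$. Also $\langle u_0\rangle_I\langle\sigma\rangle_I\le C\lambda_0$ whenever $I$ contains a cube of $\mathcal W$.

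Let $\mathcal P_0=\{Q_0\}$. Suppose $u_k$ has the constant value $\lambda_P$ on each $P\in\mathcal P_k$. Apply Proposition 10 on $P$ with
$$\Theta_P=(\lambda_P\langle\sigma\rangle_P)^{-1/2},$$
obtaining a weight $v_P$. Put $u_{k+1}=\lambda_Pv_P$ on $P$, and $u_{k+1}=u_k$ outside the cubes of $\mathcal P_k$. Let $\mathcal G_k$ collect the cubes in part (c).

For $1\le k<N$, we choose a finite disjoint family $\mathcal P_k$ of sufficiently singular cubes with four properties.

- **(P1)** The triples $3P$ have bounded overlap. Each lies in a cube of $\mathcal P_{k-1}$, and $u_k$ is constant on it.
- **(P2)** $\Theta_P\ge\Theta_0$, and $\big(\langle\sigma\rangle_P+\mathrm P(P,\mathbf 1_{3Q_0}\sigma)\big)\max_{j\le k}\|u_j\|_\infty\le N^{-2}$.
- **(P3)** $\sum_{P\in\mathcal P_k}u_k(P)\ge(1-\frac k{10N})\lambda_0$.
- **(P4)** If $P$ meets $G\in\mathcal G_j$ with $j<k$, then $P\subset G$ and $\operatorname{diam}P\le\ell(G)/8$.

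To do this, note that there is $B$, depending only on $\Gamma$ and $k$, such that $u_j\le B$ for $j\le k$ and $u_k$ is $B$-simple on $Q_0$. We may also assume that all previously chosen cubes, and their ancestors, have density in $[1/B,B]$. Put $\theta=\lambda_0/(100NB)$.

Take the maximal cubes $S$ of density $<\varrho$ which lie in cubes of $\mathcal P_{k-1}$ and have no ancestor of density $>1/\theta$. Divide each into equal subcubes of diameter at most $\ell(S)/8$, so finely that those touching $\partial S$ have relative volume less than $\theta$. The number of subdivisions does not depend on $\varrho$. Discard the boundary cubes and the insufficiently singular ones, and keep finitely many of the rest.

For small $\varrho$, this gives (P1) and (P4), and (2.4) gives (P2). All densities involved lie in a range depending only on $\Gamma$ and $k$, and hence so does $\Theta_P$. By Lemma 4, if $Q_0$ is sufficiently singular, we lose Lebesgue measure at most $5\theta$. This gives (P3).

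Put $u=u_N$. By (P1) and admissibility, $D(u_{k+1})\le\max\{D(u_k),C\}$. Hence $D(u)\le C$, independently of $N$. Define
$$X_I=\langle u\rangle_I\langle\sigma\rangle_I,\qquad X_I^*=\sup_{J\supset I}X_J,\qquad X^*(x)=\sup_{I\ni x}X_I.$$
If $I\subset P\in\mathcal P_k$ is not strictly inside a cube of $\mathcal P_{k+1}$, this $X_I$ agrees with the one in Proposition 10.

### 5.2. The norm inequality

**Lemma 11.** *For every $\Lambda\ge\Lambda_0$,*
$$\mathfrak N_T(\sigma,u\mathbf 1_{\{X^*\le\Lambda\}})^2\le C(N+\Lambda\log\Gamma).$$

*Proof.* Let $g$ be bounded and compactly supported, with $g=0$ on $\{X^*>\Lambda\}$. Write $\|g\|$ for its norm in $L^2(u)$.

First suppose $g$ is supported in $Q_0$. Let $g_k$ be obtained by averaging $g$, with respect to $u$, on each $P\in\mathcal P_k$. Put $g_N=g$, and let $\bar g_P$ be the value of $g_k$ on $P$. The $g_k$ form a martingale in $L^2(u)$, and
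$$gu=g_0u_0+\sum_{k<N}b_k,\qquad b_k=g_{k+1}u_{k+1}-g_ku_k=\sum_{P\in\mathcal P_k}b_P,$$
where
$$b_P=\lambda_P\bar g_P(v_P-\mathbf 1_P)+\lambda_P(g_{k+1}-\bar g_P)v_P.$$
Each $b_P$ has mean zero.

Suppose $I\subset P$ satisfies $\langle u_{k+1}\rangle_I\langle\sigma\rangle_I>\Lambda$. Either $I$ lies in a cube of $\mathcal P_{k+1}$, or $X_I>\Lambda$ and $g_{k+1}=0$ on $I$. In both cases $g_{k+1}$ is constant on $I$. Parts (a) and (b) of Proposition 10 therefore give
$$\int_{3P}|Tb_P|^2d\sigma\le C|\bar g_P|^2u(P)+C\Lambda\log\Gamma\int_P|g_{k+1}-g_k|^2u.$$
By orthogonality, the sum over all generations is at most
$$C(N+\Lambda\log\Gamma)\|g\|^2.\tag{5.1}$$

We next show that different generations are almost disjointly supported. Let $U_k=\bigcup_{P\in\mathcal P_k}2P$, with $U_k=\emptyset$ for $k\ge N$. These sets decrease. By (2.2) and (P2), or by the choice of $\lambda_0$ when $k=0$,
$$\int_{3Q_0}\Big(\sum_{P\in\mathcal P_k}\mathbf 1_{(2P)^c}|Tb_P|\Big)^2d\sigma\le CN^{-2}\|g\|^2.$$

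If $P''\in\mathcal P_{k+2}$, then $b_k$ is constant on $3P''$ by (P1). So on $2P''$ we have $|Tb_k|\le C\inf_{P''}(|Tb_k|+Mb_k)$. By (P2),
$$\int_{U_{k+2}}|Tb_k|^2d\sigma\le C\sup_{P''}\langle\sigma\rangle_{P''}\|b_k\|_2^2\le CN^{-2}\|g\|^2.$$

Thus, up to an error $C\|g\|/N$ in $L^2(\sigma|_{3Q_0})$,
$$Tb_k=\mathbf 1_{U_k\setminus U_{k+2}}\sum_{P\in\mathcal P_k}\mathbf 1_{2P}Tb_P.$$
The sets $U_k\setminus U_{k+2}$ overlap at most twice, and the cubes $2P$ have bounded overlap within a generation. The term $g_0u_0$ is handled by Lemma 6(b). Therefore (5.1) bounds $\int_{3Q_0}|T(gu)|^2d\sigma$.

For general $g$, split over $W\in\mathcal W$. If $W\ne Q_0$, then $gu\mathbf 1_W$ is $\Lambda/X_W$-adapted on $W$. Hence
$$\int_{3W}|T(gu\mathbf 1_W)|^2d\sigma\le C\Lambda\int_W|g|^2u.$$
The cubes $\frac98W$ have bounded overlap. By (1.1), the remaining interactions have squared Hilbert–Schmidt norm at most
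$$C\sum_Wu(W)\int_{(\frac98W)^c}\frac{d\sigma(x)}{\operatorname{dist}(x,W)^{2n}}\le C\sum_W\frac{u(W)\sigma(W)}{|W|^2}\le C\sum_{j\ge0}2^{j(\kappa-n-\alpha)}\le C.$$

This proves the estimate for $T$ itself. It is unchanged when $g$ is multiplied by a character. The function $\varphi(\cdot/R)-\varphi(\cdot/\epsilon)$ is the Fourier transform of a function with bounded $L^1$ norm. Averaging over characters, as in Liaw and Treil [LT], gives the same estimate for every truncation. ∎

### 5.3. Classical doubling

Put $\Lambda=C_3N$, with $C_3$ a large constant, and define
$$\omega_\Gamma=u\,\min\{1,\Lambda/X^*\}^2.$$

**Lemma 12.** *We have $D(\omega_\Gamma)\le C$, and*
$$\mathfrak N_T(\sigma,\omega_\Gamma)^2\le CN\log\Gamma,\qquad\sum_{k<N}\sum_{G\in\mathcal G_k}\langle\omega_\Gamma\rangle_G^2\sigma(G)\ge c\,\Gamma N\,\omega_\Gamma(Q_0).$$

*Proof.* We have
$$\omega_\Gamma\le\sum_{j\ge0}4^{1-j}u\mathbf 1_{\{X^*\le2^j\Lambda\}}.$$
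Since $\mathfrak N_T^2$ is monotone and subadditive in the second measure, Lemma 11 gives the norm bound.

We claim that for every cube $I$,
$$\omega_\Gamma(I)\approx u(I)\min\{1,\Lambda/X_I^*\}^2.\tag{5.2}$$
Neighbors have comparable values of $X_I^*$, so this will prove doubling. The upper bound in (5.2) is immediate.

For the lower bound, put $\Lambda'=C_4\max\{\Lambda,X_I^*\}$ with $C_4$ large. Consider the maximal cubes $J\subset I$ with $X_J>\Lambda'$. It suffices to show that they carry at most half of $u(I)$. Assign each $J$ to the smallest cube $P\in\bigcup_k\mathcal P_k$ strictly containing it, if there is one.

Suppose $P\in\mathcal P_k$ lies in $I$. By Proposition 10(b), $u_{k+1}$ is constant on each $J$ assigned to $P$. By Proposition 10(a),
$$\sum_{J\text{ assigned to }P}u(J)\le\frac1{\Lambda'}\int_Pu_{k+1}^2d\sigma\le\frac{C}{\Lambda'}u(P).\tag{5.3}$$
All such $P$ together account for at most $CNu(I)/\Lambda'\le u(I)/4$.

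The remaining $J$ are all assigned to one cube $P\supsetneq I$ of some generation $k$, or are all unassigned, in which case put $k=-1$. Group them by the maximal cube $I'\subset I$ containing them with $X_{I'}>\Lambda_0$. On $I'$ the weight $u_{k+1}$ is constant, and $X_{I'}\le\max\{X_I,C\Lambda_0\}$. The weak type inequality for $\sigma$ on $I'$ gives
$$\sum_{J\subset I'}u(J)\le u(I')X_{I'}/\Lambda'\le u(I')/4,$$
where the sum is over these remaining cubes. This proves (5.2).

The argument for (5.3), with $I=Q_0$ and threshold $\Lambda$, shows that $u(Q_0\cap\{X^*>\Lambda\})\le\lambda_0/10$ when $C_3$ is large. By (P3), the cubes $P\in\mathcal P_k$ with $X_P^*\le\Lambda$ therefore carry $u$-mass at least $\lambda_0/2$ in every generation.

For $G\in\mathcal G_k$ inside such a $P$, we have $X_G^*\le\Lambda$. So (5.2) and Proposition 10(c) give
$$\sum_{G\in\mathcal G_k,\ G\subset P}\langle\omega_\Gamma\rangle_G^2\sigma(G)\ge c\Gamma u(P).$$
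Sum over $P$ and $k$, and use $\omega_\Gamma(Q_0)\le\lambda_0$. ∎

## 6. BiLipschitz maps

### 6.1. Destroying the cancellation

**Lemma 13.** *There is $\delta_0\in(0,1)$, depending only on $T$, with the following property. If $\operatorname{Lip}(\Phi_0-\mathrm{id})+2\delta<\delta_0$, then some $\Phi$ with $\operatorname{Lip}(\Phi-\Phi_0)\le2\delta$ satisfies*
$$\mathfrak N_T(\Phi_*\sigma,\Phi_*\omega_\Gamma)^2\ge c\,\delta^2\,\Gamma N.$$

*Proof.* Let $\Psi_j$ equal the map of Proposition 10(d) on each cube of $\mathcal P_j$, and the identity elsewhere. For $G\in\mathcal G_k$ define
$$\phi_G=\operatorname{dist}(\cdot,G^c)\circ\Psi_{k+1}\circ\dots\circ\Psi_{N-1}.$$
This function is nonnegative, and its Lipschitz constant is at most $(1+\eta)^N\le2$. By (P4), it vanishes off $G$ and is at least $\ell(G)/8$ on $\frac12G$.

It is also constant on every $G'\in\mathcal G_j$ with $j>k$. Indeed, the maps $\Psi_i$ with $i>j$ preserve $\bar G'$, and $\Psi_j$ collapses it to a point. Consequently $\sum_G|\nabla\phi_G|\le2$ almost everywhere.

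Choose a component $K_1$ of $K$ and a unit vector $e$ with $K_1(e)\ne0$. By homogeneity, $\partial_eK_1$ has constant sign in a narrow cone about $e$, and has size comparable to $|x|^{-n-1}$ there. For $\varepsilon=(\varepsilon_G)$ with $\varepsilon_G\in\{0,1\}$, put
$$\Phi_\varepsilon=\Phi_0+\delta e\sum_G\varepsilon_G\phi_G,\qquad F_\varepsilon(x)=\int_{Q_0}(K_1)_{\epsilon,R}(\Phi_\varepsilon x-\Phi_\varepsilon y)\,d\omega_\Gamma(y).$$
There are finitely many $G$, so we may choose a truncation that is inactive at all their scales.

Let $G^*=G+t\ell(G)e$, where $t$ is a large constant. If $\delta_0$ is small, then for $x\in G^*$ and $y\in G$ all the vectors $\Phi_\varepsilon x-\Phi_\varepsilon y$ lie in the cone and have length comparable to $\ell(G)$.

For $x\in G^*$, changing $\varepsilon_G$ from $0$ to $1$ affects only the part of the integral over $G$. It changes $F_\varepsilon(x)$ by an amount of fixed sign and of size at least
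$$c\delta\,\ell(G)^{-n-1}\int\phi_G\,d\omega_\Gamma\ge c\delta\langle\omega_\Gamma\rangle_G,$$
whatever the other $\varepsilon_{G'}$ are. Take the $\varepsilon_G$ independent and uniform. Bessel's inequality for the orthonormal functions $2\varepsilon_G-1$ gives
$$\mathbb E|F_\varepsilon(x)|^2\ge c\delta^2\sum_G\langle\omega_\Gamma\rangle_G^2\mathbf 1_{G^*}(x).$$
Integrate against $\sigma$, and use $\sigma(G^*)\approx\sigma(G)$ and Lemma 12. For some $\varepsilon$,
$$\int|F_\varepsilon|^2d\sigma\ge c\,\delta^2\Gamma N\,\omega_\Gamma(Q_0).$$
The left side is at most $\mathfrak N_T((\Phi_\varepsilon)_*\sigma,(\Phi_\varepsilon)_*\omega_\Gamma)^2\,\omega_\Gamma(Q_0)$. ∎

### 6.2. Completion of the proofs of Theorems 3 and 1

*Proof of Theorem 3.* Choose $\Gamma_i$ with $\Gamma_i/\log\Gamma_i\ge4^i$. Undo the normalization of $Q_0$, and let $\omega_i$ be the multiple of $\omega_{\Gamma_i}$ with $\mathfrak N_T(\sigma,\omega_i)=1$. Put
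$$\omega=\sum_{i\ge1}2^{-i}\omega_i.$$
By (1.2), $\omega$ is a locally integrable weight. It is doubling because the $\omega_i$ are uniformly doubling. Also $\mathfrak N_T(\sigma,\omega)\le1$.

Consider the function
$$\Phi\longmapsto\mathfrak N_T(\Phi_*\sigma,\Phi_*\omega)^2\quad\text{on }\mathcal U_{\delta_0}.$$
It is lower semicontinuous, being a supremum of continuous expressions with truncated kernels and bounded compactly supported test functions. Adding a constant to $\Phi$ does not change it.

By Lemmas 12 and 13, on any ball in $\mathcal U_{\delta_0}$ it takes values at least $c\delta^22^i$ for every $i$, where $\delta>0$ depends only on the ball. Its superlevel sets are therefore open and dense. By Baire's theorem it is infinite on a dense $G_\delta$ set. ∎

*Proof of Theorem 1.* Theorem 2 gives $1\Rightarrow2$. The implication $3\Rightarrow4$ is trivial, and Theorem 3 gives $4\Rightarrow1$.

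For $2\Rightarrow3$, the kernel $K(\Phi x-\Phi y)$ belongs to a Calderón–Zygmund operator, by a change of variable, as observed in [ALSU]. Truncating in $|\Phi x-\Phi y|$ rather than in $|x-y|$ changes the operator by two single-scale terms. These are bounded by (1.2). ∎

**Remark 14.** Beyond doubling, (1.1) was used only outside $3Q_0$. Let $\sigma$ be any doubling measure outside $A_\infty$, and define $X^*$ using only subcubes of $Q_0$. The same proof gives cubes $Q_0$, and weights $\omega$ supported and uniformly doubling on $Q_0$, for which the ratio
$$\frac{\mathfrak N_T(\Phi_*(\mathbf 1_{3Q_0}\sigma),\Phi_*\omega)}{\mathfrak N_T(\mathbf 1_{3Q_0}\sigma,\omega)}$$
is arbitrarily large, with $\Phi\in\mathcal U_{\delta_0}$.
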